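\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.}\ {\em #2}\medskip}

\begin{document}

\title{Proper actions and invariant geodesic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every proper action of a locally compact group on a connected, locally connected, locally compact metrizable space preserves a proper geodesic metric. Without connectivity assumptions, we determine which invariant metrics can be made proper without being changed locally. On the other hand, every non-compact locally compact group has a Palais proper action on a Hilbert space which preserves no compatible metric. If the group is metrizable and not $\sigma$-compact, it has such an action on a locally compact metrizable space.
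\end{abstract}

\noindent{\scshape Subject classification} [2020]: Primary 54H15, 54E35; Secondary 22D05, 54D20.

\medskip
\noindent{\scshape Keywords:} Proper action, proper metric, geodesic metric, orbit space.

\section{Introduction}

We are concerned with the metrics that a proper group action can preserve. The classical result is due to Koszul \cite{Kos}: a proper action on a locally compact $\sigma$-compact metrizable space leaves some compatible metric invariant. Abels, Manoussos and Noskov improved it as follows. A metric is called proper if its closed balls are compact.

\begin{theorem}[\cite{AMN}]\label{amn}
Every proper action of a locally compact group on a locally compact $\sigma$-compact metrizable space preserves a proper compatible metric.
\end{theorem}

For the trivial group much more is known. By the convexification theorem of Bing and Moise, see theorem \ref{bing}, the metric can be chosen geodesic if the space is connected and locally connected. Guilbault asked for an equivariant version. His question is recorded by Ancel \cite{Anc}, who extended theorem \ref{amn} to certain groups of homeomorphisms that need not act properly. Our main result answers it, see also \ref{guil}.

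\begin{theorem}\label{main}
Let the locally compact group $G$ act properly on a connected, locally connected, locally compact metrizable space $X$. Then $X$ has a $G$-invariant compatible metric which is proper and geodesic.
\end{theorem}

Each of the conditions on $X$ is necessary for the conclusion. Some special cases were known. Berestovskii \cite{Ber} treated homogeneous spaces. Kapovich \cite[Theorem 25]{Kap} treated discrete groups whose non-trivial elements have nowhere dense fixed point sets. For smooth actions of Lie groups, Kankaanrinta \cite{Kan} constructed complete invariant Riemannian metrics.

Our second result strengthens theorem \ref{amn} for all the spaces occurring there. It answers the question in \cite[10.1]{AMN}. For the trivial group and complete $d$ it is due to Williamson and Janos \cite{WJ}.

\begin{theorem}\label{local}
Let $G$ act properly on a locally compact $\sigma$-compact space $X$ and let $d$ be a $G$-invariant compatible metric. There is a $G$-invariant proper compatible metric locally identical with $d$ if and only if every divergent path has infinite $d$-length. In particular there is one if $d$ is complete.
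\end{theorem}

It is an old problem whether invariant metrics still exist if $X$ is not $\sigma$-compact, or not locally compact, see \cite[10.5]{AMN}. It goes back to Palais \cite{Pal} and is tied to the conjecture that a Palais proper action on a paracompact space has a paracompact orbit space, see H\'ajek \cite{Haj}, Abels \cite{Ab} and \cite[Conjectures 1 and 2]{Ant}. Both questions have negative answers, and we determine the groups responsible.

\begin{theorem}\label{sigma}
A locally compact group $G$ is $\sigma$-compact if and only if each of its proper actions on a paracompact locally compact space has a paracompact orbit space. If $G$ is metrizable, this holds if and only if each of its proper actions on a locally compact metrizable space preserves a compatible metric.
\end{theorem}

\begin{theorem}\label{hilbert}
Every non-compact locally compact group $G$ has a Palais proper action on a Hilbert space whose orbit space is not normal. In particular no compatible metric is invariant. If $G$ is second countable, the action can be chosen free and the Hilbert space of density $\aleph_1$.
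\end{theorem}

For compact groups both conjectures are well known to hold, so they hold for no other group. Consequences and remaining questions are collected in the last section.

\section{Preliminaries}

\noindent{\large\bf Proper actions}
\medskip

All spaces are Hausdorff, $G$ is a locally compact group and all actions are continuous. We write $\pi:X\to G\backslash X$ for the orbit map and $G_{AB}=\{g\in G;\ gA\cap B\ne\emptyset\}$. A subset $W$ of $X$ is {\em small} if every point of $X$ has a neighborhood $W'$ with $G_{WW'}$ relatively compact. An action on a completely regular space is {\em Palais proper} if every point has a small neighborhood. For locally compact $X$ this means that $G_{AB}$ is compact for all compact $A$ and $B$, and we simply call the action {\em proper}. Then $G\backslash X$ is locally compact and $G/G_x\to Gx$ is a homeomorphism.

An invariant compatible metric for a Palais proper action induces a compatible metric on the orbit space \cite{Pal}. We also recall that a locally compact space is paracompact if and only if it is a topological sum of $\sigma$-compact spaces.

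\bigskip
\noindent{\large\bf Metrics and paths}
\medskip

A metric is {\em geodesic} if any two points are joined by a path whose length is their distance. We write $|\gamma|$ for the length of a path $\gamma$. A path $[0,1)\to X$ is {\em divergent} if it eventually leaves every compact set. Two metrics are {\em locally identical} if every point has a neighborhood on which they agree. For a compatible metric $d$ on a locally compact space put
\[
r_d(x)=\sup\{t\le1;\ \text{the closed ball of radius $t$ about $x$ is compact}\}.
\]
This function is positive and $1$-Lipschitz, and it is invariant if $d$ is.

\begin{theorem}[\cite{Bing,Moi,TT}]\label{bing}
Every connected, locally connected, locally compact metrizable space has a compatible complete geodesic metric.
\end{theorem}

\section{Invariant geodesic metrics, outline of the proof}

Up to the end of section \ref{straight}, $X$ is as in theorem \ref{main}. It is $\sigma$-compact, so theorem \ref{amn} gives an invariant proper compatible metric $\rho$. The group $\Iso(X,\rho)$ is locally compact and second countable and acts properly \cite{GK}. We may replace $G$ by this group, and so assume that $G$ is second countable. Put $Y=G\backslash X$ and fix compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $X$.

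As in \cite{Kap}, we want to lift a geodesic metric from $Y$. There are two difficulties. Nearby points of one orbit need not be joined by a path with short projection, and there is no given way of measuring the length of a lift. We proceed as follows.
\begin{enumerate}
\item We map $X$ equivariantly to Hilbert spaces, so that the orbits of the image points are smooth manifolds. This provides slices, see section \ref{smooth}.
\item We shrink a geodesic metric of $Y$ on a sparse family of balls. Afterwards nearby points of $X$ are joined by small paths with short projections, see section \ref{orbit}.
\item Our main tool is the ``flattening construction'' of section \ref{flat}. It perturbs the maps of step 1 until, along suitable slices, they are Lipschitz functions of the point of $Y$.
\item We straighten paths so that their images under these maps are short, and add up the lengths of the images with rapidly decreasing weights, see section \ref{straight}.
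\end{enumerate}

\section{Smooth vectors and slices}\label{smooth}

By the structure theory of locally compact groups \cite[Ch.~IV]{MZ}, $G$ has an open subgroup $U$ with compact normal subgroups $N_0\supset N_1\supset\cdots$ of trivial intersection such that every $U/N_j$ is a Lie group, and one-parameter subgroups of $U/N_j$ lift to $U$. A {\em frame} is a map $\sigma:\mathbb R^n\to U$ of the form $\sigma(t)=\xi_1(t_1)\cdots\xi_n(t_n)$, where the $\xi_i$ are one-parameter subgroups.

Let $E=L^2(G)$ be the real left regular representation. A vector $v\in E^k$ is {\em smooth} if it is fixed by some $N_j$ and the orbit map $U/N_j\to E^k$ is $C^\infty$. The smooth vectors form a linear subspace. It is $G$-invariant. Indeed, given $g$ and $j$, we have $g^{-1}N_ig\subset N_j$ for large $i$, since $U/N_j$ has no small subgroups. Conjugation then induces a continuous, hence smooth, homomorphism from an open subgroup of $U/N_i$ to $U/N_j$.

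Let $v\ne0$ be smooth. Since $\langle gv,v\rangle\to0$ as $g\to\infty$, the group $G_v$ is compact and $Gv\cong G/G_v$ is a closed embedded finite-dimensional submanifold. For a suitable frame, $t\mapsto\sigma(t)v$ is a coordinate system of $Gv$ at $v$. The nearest point projection $\theta_v$ onto $Gv$ is defined and smooth near $v$. By equivariance there is $r_v>0$ such that $\theta_v$ is defined and Lipschitz on the $2r_v$-neighborhood of $Gv$. Here we use that a bounded map is Lipschitz if it is so, with one constant, on all balls of one radius. For the same reason, if $w$ is smooth and fixed by $G_v$, the map $gv\mapsto gw$ is Lipschitz on $Gv$.

Let $p:E^{k+1}\to E^k$ be the projection which omits the last factor.

\step{1}{There are continuous equivariant maps $\varphi_k:X\to E^k$ with $p\varphi_{k+1}=\varphi_k$ which together separate points and have no common zero. The function $\|\varphi_k\|$ on $Y$ has compact support. The values of $\varphi_k$ are smooth, and those on a given compact subset of $X$ are all fixed by one $N_j$.}

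\begin{proof}
For $f\in C_c(X)$ and $w\in C_c^\infty(U/N_i)\subset E$ put
\[
\varphi(x)=\int_G f(b^{-1}x)\,bw\,db ,
\]
using left Haar measure. If $x$ stays in a compact set, the integral extends over a fixed compact set, which lies in finitely many cosets $Ub_\nu$. The vectors $b_\nu w$ are smooth, and one $N_j$ fixes all their $U$-translates. So $\varphi$ is continuous and equivariant, its values are as required, and it vanishes off $G\cdot\operatorname{supp}f$. Moreover $\varphi(x)$ is the convolution of $b\mapsto f(b^{-1}x)$ with $w$. Let $f$ run through a countable family which separates points and has no common zero, and $w$ through a countable approximate identity. Enumerate the resulting maps and let $\varphi_k$ consist of the first $k$ of them.
\end{proof}

Suppose $v=\varphi_k(x)\ne0$ and put $H=G_v$. Let $Q$ be an open neighborhood of $\pi(x)$ over which $\varphi_k$ has distance less than $r_v$ from $Gv$. We call
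\[
S=\{s\in\pi^{-1}Q;\ \theta_v\varphi_k(s)=v\}
\]
a {\em slice} through $x$. This way of obtaining slices is classical, cf.\ \cite{Pal}.

\begin{lemma}\label{slice}
The map $\pi:S\to Q$ is proper and induces a homeomorphism $H\backslash S\to Q$. A given neighborhood of $Hx$ contains $S$ if $Q$ is small enough. Every path in $Q$ starting at $\pi(x)$ lifts to a path in $S$ starting at $x$.
\end{lemma}

\begin{proof}
Since $\theta_v\varphi_k$ is equivariant, $S$ meets every orbit over $Q$ in exactly one $H$-orbit. It maps a compact set $C\subset\pi^{-1}Q$ into $C'v$ for some compact $C'\subset G$, and then $S\cap GC\subset HC'^{-1}C$. This gives properness and the first two assertions. Paths lift along orbit maps of compact Lie groups \cite[Theorem II.6.2]{Bre}. Choose closed normal subgroups $H_n$ of $H=H_0$, decreasing to the trivial group, with Lie quotients. We lift successively to the spaces $H_n\backslash S$, whose inverse limit is $S$.
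\end{proof}

\section{A metric on the orbit space}\label{orbit}

Given a compatible metric $d$ on $Y$, the {\em cost} of a path $\alpha$ in $X$ is the $d$-length of $\pi\alpha$ plus the $\rho$-diameter of $\alpha$. Let $\Delta_d(x,x')\in[0,\infty]$ be the infimum of the costs of paths from $x$ to $x'$. It is $G$-invariant, symmetric and satisfies the triangle inequality.

\step{2}{There is a compatible metric $d$ on $Y$ such that, for every $x\in X$, we have $\Delta_d(x',x)\to0$ as $x'\to x$.}

Theorem \ref{bing} applies to $Y$. Let $d_0$ be a geodesic metric on $Y$ and put $\Delta_0=\Delta_{d_0}$. This metric has the required property modulo every $N_j$.

\begin{lemma}\label{modN}
For every $x$ and $j$ we have $\Delta_0(x',N_jx)\to0$ as $x'\to x$.
\end{lemma}

\begin{proof}
The stabilizers of the vectors $\varphi_k(x)$ are eventually compact and decrease to $G_x$. So there are slices through $x$ of arbitrarily small diameter. Lift a geodesic from $\pi(x)$ to $\pi(x')$ to such a slice, and translate the lift so that it ends at $x'$. This gives points $gx$ with $\Delta_0(x',gx)\to0$ as $x'\to x$. Then $gx\to x$, so we may assume that $g\to1$. Choose a frame $\sigma$ which induces coordinates on $U/N_j$ at the identity. Then $g=\sigma(t)n$ with $n\in N_j$ and $t\to0$. The path $\tau\mapsto\sigma(\tau t)nx$, $0\le\tau\le1$, joins $nx$ to $gx$ within one orbit, and its diameter tends to $0$.
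\end{proof}

\begin{lemma}\label{bounded}
Let $W\subset X$ be open and connected, $q\in W$, $C\subset W$ compact and $j\ge0$. There is $M<\infty$ such that every point of $C$ is joined to $N_jq$ by a path in $N_jW$ whose projection has $d_0$-length at most $M$.
\end{lemma}

\begin{proof}
For $x\in N_jW$ let $\Lambda(x)\in[0,\infty]$ be the infimum of these lengths over the paths starting at $x$. This function is $N_j$-invariant. By lemma \ref{modN}, every $x\in W$ has a neighborhood whose points $x'$ satisfy $\Lambda(x')\le\Lambda(x)+1$ and $\Lambda(x)\le\Lambda(x')+1$. As $\Lambda(q)=0$, the function is finite and locally bounded on $W$.
\end{proof}

\begin{proof}[Proof of step 2]
By lemma \ref{modN} there are non-empty finite sets $P_k\subset X$, $k\ge1$, with $\Delta_0(x,N_0P_k)<2^{-k}$ for all $x\in K_k$. Let $B_k$ be the union of the open $d_0$-balls of radius $2^{-k}/\#P_k$ about the points of $\pi(P_k)$. Choose for $q\in P_k$ a connected open neighborhood
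\[
W_{k,q}\subset B_\rho(q,2^{-k})\cap\pi^{-1}B_k .
\]
Passing to a subsequence of $N_1,N_2,\dots$, we may assume that $N_kq\subset W_{k,q}$ for all $q\in P_k$. By lemma \ref{bounded} there is $M_k\ge1$ such that, for $q\in P_k$, every point of $N_kq$ is joined to $N_{k+1}q$ by a path in $N_{k+1}W_{k,q}$ whose projection has $d_0$-length at most $M_k$. These paths have diameter at most $4\cdot2^{-k}$ and project into $B_k$.

Let $\omega(y)$ be the infimum of $1$ and the numbers $2^{-k}/M_k$ for which $y\in B_k$. Put
\[
d(y,y')=\inf\int_c\omega\,ds ,
\]
where $c$ runs through the $d_0$-rectifiable paths from $y$ to $y'$ and $ds$ is $d_0$-arc length. Then $d\le d_0$. The $1$-Lipschitz function $d_0(y,\cdot)$ maps $\bigcup_{k>n}B_k$ into a set of measure at most $2^{1-n}$. So the part of $c$ outside this union has length at least $d_0(y,y')-2^{1-n}$. On this part $\omega$ is at least $m_n=\min_{k\le n}2^{-k}/M_k$. Thus $d\ge m_n(d_0-2^{1-n})$ for all $n$, and $d$ is a compatible metric.

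We have $\Delta:=\Delta_d\le\Delta_0$, and the paths chosen above have cost at most $5\cdot2^{-k}$ for $d$. Let $x\in K_k$ and $g\in N_k$. Choose $h\in N_0$ and $q\in P_k$ with $\Delta(x,hq)<2^{-k}$. Since $h^{-1}gh\in N_k$, there is $n\in N_{k+1}$ with $\Delta(ghq,hnq)\le5\cdot2^{-k}$. Hence $g'=hnh^{-1}\in N_{k+1}$ satisfies
\[
\Delta(gx,g'x)\le\Delta(gx,ghq)+\Delta(ghq,g'hq)+\Delta(g'hq,g'x)<7\cdot2^{-k}.
\]
Repeat this with $g'$ and $k+1$, and so on. The group elements tend to $1$ and the costs are summable. So the infinite concatenation is a path from $gx$ to $x$ of cost at most $14\cdot2^{-k}$. It follows that $\Delta(x',x)\le\Delta_0(x',N_kx)+14\cdot2^{-k}$ for all $x'$ and all large $k$. Lemma \ref{modN} completes the proof.
\end{proof}

From now on $Y$ carries the metric $d$, and products carry the sum metric.

\section{The flattening construction}\label{flat}

\step{3}{There are continuous equivariant maps $\Psi_k:X\to E^k$, $k\ge1$, with the following properties.}
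\begin{itemize}
\item[a)] {\em Together they separate points.}
\item[b)] {\em $\Psi_k$ is a Lipschitz function of $(\pi,\Psi_{k+1})$.}
\item[c)] {\em For every $x$ and $k$ there are an open neighborhood $Q$ of $\pi(x)$, a smooth vector $v$ and an equivariant map $\eta:\pi^{-1}Q\to Gv$ with $\eta(x)=v$, such that $\eta$ is a Lipschitz function of $(\pi,\Psi_{k+1})$, and $\Psi_k=F(\pi,\eta)$ on $\pi^{-1}Q$ for a Lipschitz map $F:Q\times Gv\to E^k$.}
\end{itemize}
We call $\eta$ a {\em $k$-chart} at $x$. The case $v=0$ is allowed.

We first fix $k$ and write $\varphi=\varphi_k$. We need a perturbation procedure which works for all maps near $\varphi$ at once. Let $G$ act trivially on $Y$ and put
\[
R_\delta=\{(\pi(x),z)\in Y\times E^k;\ x\in X,\ \|z-\varphi(x)\|\le\delta\}.
\]
Note that $z$ is bounded on $R_\delta$.

\begin{definition}
An {\em $\epsilon$-correction} is an equivariant Lipschitz map $T:R_\delta\to E^k$, for some $0<\delta\le\epsilon$, with $\|T(y,z)-z\|\le\epsilon$. It is {\em flat} at a point of $Y$ if over some open neighborhood $Q$ of this point it has the form
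\[
T(y,z)=F(y,\Theta(y,z)),
\]
where $\Theta$ takes values in the orbit $Gv$ of a smooth vector, and $\Theta$ and $F:Q\times Gv\to E^k$ are equivariant and Lipschitz. A subset of $Y$ is {\em flattenable} if for every $\epsilon>0$ some $\epsilon$-correction is flat at all of its points.
\end{definition}

\begin{lemma}\label{compose}
Let $T$ be an $\epsilon$-correction and let $A\subset Y$ be flattenable. There is a $2\epsilon$-correction which is flat on $A$ and wherever $T$ is flat. In particular, finite unions of flattenable sets are flattenable.
\end{lemma}

\begin{proof}
Let $T$ be defined on $R_\delta$ and let $T'$ be a $\delta/2$-correction which is flat on $A$. Then $T(y,T'(y,z))$ is a $2\epsilon$-correction. Where $T=F(y,\Theta)$, it equals $F(y,\Theta(y,T'(y,z)))$ and so is flat. Where $T'=F'(y,\Theta')$, it equals $F''(y,\Theta')$ with $F''(y,o)=T(y,F'(y,o))$. The map $F''$ is defined for all $o$ in the orbit, because $\Theta'(y,\cdot)$ is onto by equivariance.
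\end{proof}

\begin{proposition}\label{flatten}
$Y$ is flattenable.
\end{proposition}

\begin{proof}
Let $Z$ be the closed set of points of $Y$ which have no flattenable neighborhood. By lemma \ref{compose}, compact subsets of $Y\smallsetminus Z$ are flattenable. We claim that $\varphi=0$ over $Z$.

Suppose not. Choose a relatively compact open set $\Omega\subset X$ which meets $\pi^{-1}Z$ and on which $\varphi\ne0$. The stabilizers of the vectors in $\varphi(\Omega)$ are compact and contain one $N_j$. Such subgroups satisfy the descending chain condition: their intersections with $U$ have finite index in them and give compact subgroups of the Lie group $U/N_j$. So we can choose $x\in\Omega\cap\pi^{-1}Z$ such that the stabilizer $H$ of $v=\varphi(x)$ is minimal under inclusion.

Let $S\to Q$ be a slice through $x$ with $S\subset H\Omega$, and let $A\subset Q$ be a compact neighborhood of $\pi(x)$. For $s\in S$ the stabilizer of $\varphi(s)$ lies in $H$, since $\theta_v$ is equivariant. If $\pi(s)\in Z$ it equals $H$, by minimality and because $S\subset H\Omega$. Hence $\varphi|S$ induces a continuous map $u_0$ from $Z\cap Q$ to the smooth $H$-fixed vectors.

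Let $\epsilon>0$. By a partition of unity we find $u=\sum_i\mu_iw_i$, with finitely many bounded Lipschitz functions $\mu_i$ on $Y$ and smooth $H$-fixed vectors $w_i$, such that $\|u-u_0\|<\epsilon$ on $Z\cap A$. Since $S\to Q$ is proper, $Z\cap A$ has an open neighborhood $Q'\subset Q$ such that
\[
\|u(\pi(s))-\varphi(s)\|<\epsilon\qquad\text{for } s\in S\cap\pi^{-1}Q'.
\]
The formula $F(y,gv)=gu(y)$ defines a bounded equivariant Lipschitz map on $Y\times Gv$. Let $\lambda:Y\to[0,1]$ be Lipschitz, with compact support in $Q'$, and equal to $1$ on an open set $O\supset Z\cap A$. For $\delta<r_v$ define $T$ on $R_\delta$ by
\[
T(y,z)=z+\lambda(y)\bigl(F(y,\theta_v(z))-z\bigr)
\]
if $y\in Q'$, and by $T(y,z)=z$ otherwise. This map is equivariant and Lipschitz. It moves the points $(\pi(x'),\varphi(x'))$ by less than $\epsilon$, so it is a $2\epsilon$-correction for small $\delta$. It is flat on $O$. The compact set $A\smallsetminus O$ misses $Z$, so lemma \ref{compose} gives a $4\epsilon$-correction which is flat on $A$. Thus $A$ is flattenable, contradicting $\pi(x)\in Z$. This proves the claim.

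Finally, given $\epsilon>0$, let $\lambda:Y\to[0,1]$ be Lipschitz, with compact support in $\{\|\varphi\|>0\}$, and equal to $1$ on the compact set $\{\|\varphi\|\ge\epsilon\}$. Then $T(y,z)=\lambda(y)z$ is a $2\epsilon$-correction on $R_\epsilon$. It is flat off the support of $\lambda$, with $v=0$. The support is flattenable by the claim, and we apply lemma \ref{compose} again.
\end{proof}

\begin{proof}[Proof of step 3]
Choose inductively everywhere flat $\epsilon_k$-corrections $T_k$ for $\varphi_k$, defined on $R_{\delta_k}$ and with Lipschitz constants $L_k\ge1$, such that
\[
2\epsilon_{k+1}\le\delta_k,\qquad L_1\cdots L_k\,\epsilon_{k+1}\le2^{-k}.
\]
Put $\Psi_{n,n}=\varphi_n$ and $\Psi_{k,n}=T_k(\pi,p\Psi_{k+1,n})$ for $k<n$. By descending induction on $k$, these maps are defined and satisfy $\|\Psi_{k,n}-\varphi_k\|\le2\epsilon_k$. Since $\|\Psi_{n,n+1}-\Psi_{n,n}\|\le\epsilon_n$, we have
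\[
\|\Psi_{k,n+1}-\Psi_{k,n}\|\le L_k\cdots L_{n-1}\epsilon_n\le2^{1-n}\qquad(k<n).
\]
So $\Psi_{k,n}$ converges uniformly as $n\to\infty$. The limits satisfy
\[
\|\Psi_k-\varphi_k\|\le2\epsilon_k,\qquad\Psi_k=T_k(\pi,p\Psi_{k+1}).
\]
The inequality gives a), because $\|\varphi_k(x)-\varphi_k(x')\|$ is non-decreasing in $k$ and eventually positive for $x\ne x'$. The equation gives b). For c) use the flatness of $T_k$, put $\eta=\Theta(\pi,p\Psi_{k+1})$ and replace $v$ by $\eta(x)$.
\end{proof}

\section{Straightening paths}\label{straight}

Call a path $\alpha$ in $X$ {\em $k$-rectifiable} if $\pi\alpha$ and $\Psi_k\alpha$ have finite length. By step 3 b), the lengths of the paths $\Psi_i\alpha$, $i\le k$, are then at most a constant multiple of $|\pi\alpha|+|\Psi_k\alpha|$.

Let $\eta$ be a $k$-chart at $x$, and let the frame $\sigma$ give coordinates on $Gv$, defined on a small ball about $0\in\mathbb R^n$. If $v=0$ we take $n=0$. For $x'$ near $x$ define $t(x')$ by $\eta(x')=\sigma(t(x'))v$. For a path $\alpha:[0,1]\to X$ near $x$ and a path $\ell$ in the ball put
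\[
\alpha_\ell(s)=\sigma(\ell(s))\,\sigma(t\alpha(s))^{-1}\alpha(s).
\]
Then $\pi\alpha_\ell=\pi\alpha$ and $\eta\alpha_\ell=\sigma(\ell)v$. If $\ell$ has the same endpoints as $t\alpha$, then $\alpha_\ell$ has the same endpoints as $\alpha$. If $\ell$ is the straight segment between these points, we call $\alpha_\ell$ the {\em straightening} of $\alpha$. It lies in any prescribed neighborhood of $x$ if $\alpha$ lies in a sufficiently small one. Since $\Psi_k=F(\pi,\eta)$, it satisfies
\begin{equation}\label{est}
|\Psi_k\alpha_\ell|\le C\bigl(|\pi\alpha|+\|t\alpha(1)-t\alpha(0)\|\bigr),
\end{equation}
where $C$ depends only on the chart and the frame.

\begin{lemma}\label{paths}
\begin{itemize}
\item[a)] Given $x$, $k$ and $\epsilon>0$, every point near $x$ is joined to $x$ by a path $\alpha$ with $|\pi\alpha|+|\Psi_k\alpha|<\epsilon$.
\item[b)] If $\alpha$ is $(k+1)$-rectifiable and $j>k$, there is a $j$-rectifiable path $\alpha'$ with the same endpoints such that $\pi\alpha'=\pi\alpha$ and $\Psi_k\alpha'=\Psi_k\alpha$.
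\end{itemize}
\end{lemma}

\begin{proof}
For a), straighten a path given by step 2 and use (\ref{est}).

For b), we may subdivide $\alpha$ and so assume that it lies in a small neighborhood of a point $x$. Take a $k$-chart $\eta$ at $x$ with data $v,\sigma,t,F$, and a $j$-chart $\eta'$ at $x$ with data $v',\sigma',F'$. Let $\beta$ be the straightening of $\alpha$ in the $j$-chart. It is $j$-rectifiable, and $\eta'\beta=\sigma'(\ell')v'$ for a segment $\ell'$. If the neighborhood is small enough, $t$ is defined along $\alpha$ and $\beta$. Now use the $k$-chart and put $\alpha'=\beta_\ell$ with $\ell=t\alpha$. This path has the same endpoints and projection as $\alpha$. Also $\eta\alpha'=\eta\alpha$, whence $\Psi_k\alpha'=\Psi_k\alpha$.

Both $t\alpha$ and $t\beta$ have finite length, since $\eta$ is a Lipschitz function of $(\pi,\Psi_{k+1})$. By equivariance of $\eta'$,
\[
\Psi_j\alpha'=F'\bigl(\pi\alpha,\ \sigma(t\alpha)\,\sigma(t\beta)^{-1}\sigma'(\ell')\,v'\bigr).
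\]
As $v'$ is smooth, $(a,b,c)\mapsto\sigma(a)\sigma(b)^{-1}\sigma'(c)v'$ is a smooth map. So $\Psi_j\alpha'$ has finite length.
\end{proof}

\step{4}{There is a $G$-invariant compatible metric $D$ on $X$ such that every $x$ is joined to all nearby points $x'$ by paths of length $D(x,x')$.}

\begin{proof}
Given positive numbers $a_1,\dots,a_k$, define the {\em $k$-length} of a path $\alpha$ as
\[
|\pi\alpha|+\sum_{i=1}^ka_i|\Psi_i\alpha| .
\]
Let $D_k(x,x')$ be the infimum of the $k$-lengths of the $(k+1)$-rectifiable paths from $x$ to $x'$. This is an invariant pseudometric. By lemma \ref{paths} a), applied to $k+1$, it is continuous, and it is finite since $X$ is connected.

Put $a_1=1$ and suppose $a_1,\dots,a_k$ are chosen. By lemma \ref{paths} b), the value of $D_k$ does not change if only $(k+2)$-rectifiable paths are admitted. Hence $D_{k+1}$ decreases pointwise to $D_k$ as $a_{k+1}$ decreases to $0$. By Dini's theorem we can choose $a_{k+1}>0$ such that $D_{k+1}\le D_k+2^{-k}$ on $K_k\times K_k$. The increasing sequence $(D_k)$ then converges, uniformly on compact sets, to a continuous invariant pseudometric $D$. It is a metric, because $D(x,x')\ge a_k\|\Psi_k(x)-\Psi_k(x')\|$ for all $k$.

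Let $K$ be a compact neighborhood of $x$. By compactness there are $m$ and $c>0$ such that $D_m(x,\cdot)\ge c$ on the boundary of $K$. So for $k\ge m$, every $(k+1)$-rectifiable path from $x$ of $k$-length less than $c$ stays in $K$. In particular $D(x,x')<c$ implies $x'\in K$, and $D$ is compatible.

Suppose $D(x,x')<c$. For large $k$ choose such a path from $x$ to $x'$ of $k$-length $l_k<D(x,x')+1/k$. For $s\in[0,1]$ let $\gamma_k(s)\in K$ be a point at which it has used up the $k$-length $sl_k$, with $\gamma_k(0)=x$ and $\gamma_k(1)=x'$. Then $D_k(\gamma_k(s),\gamma_k(s'))\le l_k|s-s'|$. The pointwise limit $\gamma$ along a free ultrafilter satisfies $D(\gamma(s),\gamma(s'))\le D(x,x')|s-s'|$. This is the required path.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We make a conformal change, following Nomizu and Ozeki \cite{NO}. Let $D'(x,x')$ be the infimum of $\int_\gamma ds/r_D$ over the $D$-rectifiable paths $\gamma$ from $x$ to $x'$. Then $D'\ge D$, and by step 4 we have $D'(x,x')\le2D(x,x')/r_D(x)$ for $x'$ near $x$. So $D'$ is an invariant compatible length metric, finite since $X$ is connected. After arc length $s$ on a path starting at $x$ we have $r_D\le r_D(x)+s$. Hence $D'(x,x')<\log(3/2)$ implies $D(x,x')<r_D(x)/2$. Thus all $D'$-balls of radius $\log(3/2)$ are relatively compact, and $D'$ is complete. A complete locally compact length space is proper and geodesic \cite[\S2.5]{BBI}.
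\end{proof}

\section{Prescribing the metric locally}

In this section we prove theorem \ref{local}. Locally identical metrics give every path the same length, and for a proper metric a path of finite length stays in a compact set. So the condition is necessary. It holds for complete $d$, since then a path of finite length converges.

Now assume the condition and write $r=r_d$. Choose compact sets $K_n$ exhausting $X$, each in the interior of the next, and put $X_n=GK_n$. A {\em $\delta$-chain} is a finite sequence of points whose consecutive distances are less than $\delta$. Its length is the sum of these distances.

\begin{lemma}\label{shell}
For every $n$ there are $m>n$ and $\delta>0$ such that every $\delta$-chain from $X_n$ to $X\smallsetminus X_m$ has length at least $1$.
\end{lemma}

\begin{proof}
Otherwise, by invariance, there is for every $m>n$ a $1/m$-chain of length less than $1$ from $K_n$ to $X\smallsetminus X_m$. For $t\in[0,1]$ let $\gamma_m(t)$ be its last point reached within length $t$. Then $d(\gamma_m(s),\gamma_m(t))\le|s-t|+1/m$. Let $\gamma$ be the pointwise limit along a free ultrafilter, taken in the one-point compactification. Then $\gamma(0)\in K_n$ and $\gamma(1)=\infty$. If $\gamma(t)\in X$ and $|s-t|<r(\gamma(t))$, then $\gamma(s)\in X$ and $d(\gamma(s),\gamma(t))\le|s-t|$. So there is a first $T>0$ with $\gamma(T)=\infty$, and $r(\gamma(t))\le T-t$ for $t<T$. Thus $\gamma|[0,T)$ is a divergent path of finite length, a contradiction.
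\end{proof}

Passing to a subsequence, we may assume that the lemma holds with $m=n+1$ and numbers $\delta_n$. We use a variant of the measuring sticks and bridges of \cite{AMN}. Call a pair $(x,y)$ a {\em stick} if $d(x,y)\le\frac12\min(r(x),r(y))$ and $d(x,y)<\delta_n$ for every $n$ with $\{x,y\}\not\subset X_n$. The sticks form an invariant neighborhood of the diagonal. Give a stick the weight $d(x,y)$ and every other pair the weight $d(x,y)+J(x,y)$, where
\[
J(x,y)=\min\{n\ge1;\ \{x,y\}\subset gK_n\text{ for some }g\in G\}.
\]
Let $d'(x,y)$ be the infimum of the total weights of finite sequences from $x$ to $y$. Then $d'$ is finite and invariant, $d'\ge d$, and $d'=d$ on sticks. So $d'$ is a compatible metric, locally identical with $d$.

It remains to show, for compact $C$ and an integer $R\ge1$, that the sequences of weight at most $R$ starting in $C$ end in a compact set. Such a sequence has at most $R$ steps which are not sticks. Each of them leads from a compact set $C'$ into the compact set $G_{K_RC'}K_R$. So it suffices to consider sequences of sticks.

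A sequence of sticks which starts in $X_n$ uses up length at least $1$ before it leaves $X_{n+1}$, by lemma \ref{shell} applied to the part after its last visit to $X_n$. Its first point outside $X_{n+1}$ lies in $X_{n+2}$, by the same lemma, since a stick has length less than $1$. By induction, all our sequences stay in one set $X_m$. There $r\ge c$ for some $c>0$. So each sequence can be cut into at most $4R/c+2$ pieces, each a single stick or of length at most $c/2$. Each piece moves its initial point $x$ by at most $r(x)/2$. As $r$ is $1$-Lipschitz, the union of the closed balls of radius $r(x)/2$, for $x$ in a compact set, is relatively compact. Hence $d'$ is proper. \qed

\section{Proper actions without invariant metrics}

Our examples are principal bundles, twisted so that the total space is metrizable although the base is not. The bases are versions of two classical spaces, the Cantor tree and Heath's $V$-space \cite{Hea}.

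\begin{para}\label{bundle}
Let $Y$ be the disjoint union of two sets $A$ and $I$. Suppose that for each $a\in A$ we are given a set $I_a\subset I$ and a function $w_a:I_a\to\mathbb N=\{0,1,\dots\}$, with $I_a\cap I_b$ finite for $a\ne b$. Declare the points of $I$ isolated, and let the sets
\[
V_a(k)=\{a\}\cup\{e\in I_a;\ w_a(e)\ge k\}
\]
be a neighborhood base at $a$. They are open and closed, and $Y$ is a completely regular Hausdorff space. The set $V_a=V_a(0)$ is completely metrizable, and it is compact if $w_a$ is injective.

Let $c_a:V_a\to G$ be arbitrary maps with $c_a(a)=1$. Let $X$ be the set $Y\times G$, with $G$ acting on the second factor from the left. Topologize $X$ by declaring the inclusion of $I\times G$ and the maps
\[
\chi_a:V_a\times G\to X,\qquad\chi_a(y,g)=(y,gc_a(y)),
\]
to be open embeddings. This is consistent, since these charts overlap only over isolated points. Then $X$ is completely regular, and $G$ acts freely with orbit space $Y$. The action is Palais proper. Indeed, every point of $Y$ has an open and closed neighborhood $V$ over which $X$ is equivariantly $V\times G$, and $V\times O$ is small for relatively compact $O\subset G$.
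\end{para}

\begin{proof}[Proof of theorem \ref{sigma}]
Let $G$ be $\sigma$-compact and let $X$ be a sum of $\sigma$-compact open sets $X_i$. Each $GX_i$ is $\sigma$-compact and so meets only countably many $X_j$. Hence $X$ is a sum of invariant $\sigma$-compact open sets, and $G\backslash X$ is paracompact. If $X$ is metrizable, take invariant metrics on the summands, truncate them at $1$, and put different summands at distance $1$.

Now suppose $G$ is not $\sigma$-compact. In \ref{bundle} let $A$ consist of distinct infinite binary sequences $a_\alpha$, $\alpha<\omega_1$. Let $I$ be the set of finite binary words, $I_\alpha$ the set of initial segments of $a_\alpha$, and $w_\alpha$ the word length. We write $\alpha$ for the index $a_\alpha$. The space $Y$ is locally compact and separable and has the uncountable closed discrete subset $A$. So it is not paracompact.

We define open $\sigma$-compact subgroups $G_\alpha$, $\alpha<\omega_1$, starting with any such subgroup $G_0$. Given $G_\alpha$, which has infinite index, choose elements $c_\alpha(e)$, $e\in I_\alpha$, in pairwise distinct left cosets of $G_\alpha$. Let $G_{\alpha+1}$ be generated by them and $G_\alpha$. At limit ordinals take unions. The resulting space $X$ is locally compact. Consider its subsets
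\[
Z_\beta=\bigl(I\cup\{a_\alpha;\ \alpha<\beta\}\bigr)\times G_\beta=(I\times G_\beta)\cup\bigcup_{\alpha<\beta}\chi_\alpha(V_\alpha\times G_\beta).
\]
They are open and $\sigma$-compact. They are also closed, for which we need only check points $(a_\alpha,g)\notin Z_\beta$. If $\alpha<\beta$, then $g\notin G_\beta$ and $\chi_\alpha(V_\alpha\times G_\beta g)$ misses $Z_\beta$. If $\alpha\ge\beta$, then $gc_\alpha(e)\in G_\alpha$ for at most one $e\in I_\alpha$, so $\chi_\alpha(V_\alpha(k)\times G_\alpha g)$ misses $Z_\beta$ for large $k$.

The $Z_\beta$ increase, and at a limit ordinal $Z_\beta$ is the union of its predecessors. So with $H=\bigcup G_\alpha$, the open set $Y\times H$ is the topological sum of $Z_0$ and the $\sigma$-compact sets $Z_{\beta+1}\smallsetminus Z_\beta$. The space $X$ is a sum of translates of $Y\times H$. Thus $X$ is paracompact. If $G$ is metrizable, $X$ is locally metrizable and hence metrizable. It has no invariant compatible metric, since $Y$ is not metrizable.
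\end{proof}

\begin{proposition}\label{vspace}
Every non-compact second countable locally compact group has a free Palais proper action on a completely metrizable space of weight $\aleph_1$ whose orbit space is not normal.
\end{proposition}

\begin{proof}
Put $A=\omega_1\times\{0,1\}$ and $I=\{(\alpha,\beta);\ \alpha<\beta<\omega_1\}$. Let the point $(\alpha,\beta)\in I$ belong to $I_a$ exactly for $a=(\alpha,0)$ and $a=(\beta,1)$. Choose $w:I\to\mathbb N$ such that $w(\cdot,\beta)$ is injective for every $\beta$, and let $w_a=w|I_a$.

The disjoint closed sets $\omega_1\times\{0\}$ and $\omega_1\times\{1\}$ cannot be separated in $Y$. To see this, let a neighborhood $V_a(k_a)$ be given for every $a$. There are $k$ and $\beta$ such that $k_{(\alpha,0)}=k$ for infinitely many $\alpha<\beta$. For one of them $w(\alpha,\beta)\ge\max(k,k_{(\beta,1)})$, so the neighborhoods of $(\alpha,0)$ and $(\beta,1)$ meet.

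Let $f:G\to[0,\infty)$ be continuous and proper and put $C_k=\{f\le k\}$. Choose $t_k\notin C_k^{-1}C_k$. Put $c_{(\alpha,0)}(e)=1$ and $c_{(\beta,1)}(e)=t_{w(e)}$. In the resulting space $X$ consider the closed sets
\[
F_a=\chi_a\{(y,g);\ y=a\text{ or }f(g)\le w(y)\}
\]
and the open sets $W_a\subset F_a$ defined by the strict inequality. The $F_a$ are pairwise disjoint. Indeed, a common point of two of them would lie over some $e\in I$ and give $g=g't_k$ with $g,g'\in C_k$ and $k=w(e)$. The family $(F_a)$ is locally finite, since $W_a$ meets only $F_a$, and $\{e\}\times G$ meets at most two members.

So the $F_a$, together with $X\smallsetminus\bigcup W_a\subset I\times G$, form a locally finite closed cover of $X$ by completely metrizable subspaces. Thus $X$ is a perfect image of their sum, and is therefore completely metrizable \cite[3.9.10, 4.3.26, 4.4.15]{Eng}. Its weight is $\aleph_1$.
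\end{proof}

\begin{proof}[Proof of theorem \ref{hilbert}]
The group $G$ has a non-compact open $\sigma$-compact subgroup $G'$. By the Kakutani--Kodaira theorem \cite[2.B.6]{CH}, $G'$ has a compact normal subgroup $N$ with $G'/N$ second countable. If $G$ is second countable we take $G'=G$ and $N=1$. Let $X'$ be the $G'/N$-space of proposition \ref{vspace}. Then $X=G\times_{G'}X'$ is a sum of copies of $X'$, and is a Palais proper $G$-space with the same orbit space. Fix a complete compatible metric $d\le1$ on $X$.

Let $\mu$ be Lebesgue measure on $[0,1]$. Let $M$ be the space of classes of measurable maps $f:[0,1]\to X$ with separable range, with the metric $\int d(f,f')\,d\mu$. By a theorem of Niemiec \cite{Nie}, this space is homeomorphic to a Hilbert space whenever $X$ is complete and has more than one point. Step functions are dense, so $M$ has the same density as $X$. The group acts on the values of the maps, and acts freely if it acts freely on $X$. The constant maps form a closed invariant copy of $X$. It remains to show that the action on $M$ is continuous and Palais proper, for then $G\backslash M$ contains the non-normal space $G\backslash X$ as a closed subspace.

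We use two standard facts. For $f\in M$ and $\epsilon>0$ there is a compact $C\subset X$ with $\mu(f^{-1}C)>1-\epsilon$. For open $W\subset X$, the function $f\mapsto\mu(f^{-1}W)$ is lower semicontinuous.

Given $g$, $f$ and $\epsilon$, choose such a set $C$. There are $\delta>0$ and a neighborhood $O$ of $g$ such that $d(hx',gx)<\epsilon$ whenever $h\in O$, $x\in C$ and $d(x,x')<\delta$. So $hf'$ is within $3\epsilon$ of $gf$ if $h\in O$ and $f'$ is close to $f$. This proves continuity.

The range of $f$ is covered by countably many small open sets, so $\mu(f^{-1}W)>\epsilon>0$ for one of them. Then $\mathcal W=\{f';\ \mu(f'^{-1}W)>\epsilon\}$ is a neighborhood of $f$. Given $f_1\in M$, choose a compact $C$ with $\mu(f_1^{-1}C)>1-\epsilon$ and an open $W'\supset C$ with $G_{WW'}$ relatively compact. Then $\mathcal W'=\{f';\ \mu(f'^{-1}W')>1-\epsilon\}$ is a neighborhood of $f_1$. If $f'\in\mathcal W$ and $gf'\in\mathcal W'$, there is $t$ with $f'(t)\in W$ and $gf'(t)\in W'$. So $G_{\mathcal W\mathcal W'}\subset G_{WW'}$, and $\mathcal W$ is small.
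\end{proof}

\section{Concluding remarks}

The isometry group of a connected locally compact metric space is locally compact and acts properly, by van Dantzig and van der Waerden \cite{DW}. So theorem \ref{main} can be stated without mentioning a group action.

\begin{corollary}\label{iso}
Every connected, locally connected, locally compact metric space $(X,d)$ has a proper geodesic compatible metric $d'$ with $\Iso(X,d)\subset\Iso(X,d')$.
\end{corollary}

\begin{para}\label{guil}
Guilbault's question is stated in \cite{Anc} for groups of homeomorphisms which are equiregular and nearly proper. By \cite[Corollary 1.4]{Anc} such a group preserves a compatible metric, provided the orbit space is regular. This proviso is automatic: if a set $V$ is associated with an invariant open set $U$ as in the definition of equiregularity, then $\overline{GV}\subset U$. So corollary \ref{iso} answers the question in its original form.
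\end{para}

\begin{para}
For any metric $d$, the metric $\sqrt d$ has no non-constant paths of finite length. Hence theorem \ref{local}, applied to the square root of Koszul's metric, contains theorem \ref{amn}.
\end{para}

\begin{para}
For $G=\mathbb R$, theorem \ref{hilbert} gives a free Palais proper flow on a Hilbert space which is not parallelizable, since a global section would be homeomorphic to the orbit space. The density $\aleph_1$ is the least possible. A separable metrizable Palais proper $G$-space has a metrizable orbit space, and hence an invariant compatible metric \cite{AN}.
\end{para}

\begin{para}
We leave two questions open. For non-metrizable groups we have proved only the first equivalence of theorem \ref{sigma}. Which of these groups preserve a compatible metric in every proper action on a locally compact metrizable space? Secondly, is there a version of theorem \ref{main} for separable spaces which are not locally compact? For discrete groups compare the question following \cite[Theorem 25]{Kap}.
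\end{para}

\end{document}
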